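\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Sharp gaps for minimal discrepancies\\ of toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that a minimal log discrepancy of an $n$-dimensional toric pair can come
no closer to a rational number from below than an explicit Sylvester-type sum of
$n$ terms. The bound is attained for every integer and for infinitely many
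fractions. For non-degenerate boundaries on arbitrary toric singularities I find
the optimal uniform bound for a divisor computing the minimal log discrepancy,
and deduce an explicit gap below every real number.
\end{abstract}

\section{Introduction}

All varieties are complex. The log discrepancy of a divisor $E$ over a pair
$(X,B)$ is denoted by $a(E;X,B)$, and $\mld_x(X,B)$ is its infimum over the
divisors with center $x$. A divisor with center $x$ {\em computes} this number if
it attains the infimum or, when the pair is not log canonical at $x$, if its log
discrepancy is negative. For a positive integer $q$ put
$$\Phi_q=\Big\{1-\frac rm\ :\ m\in\Z_{>0},\ r\in[0,1]\cap\tfrac1q\Z\Big\}.$$
Thus $\Phi_1$ is the set of standard coefficients. The paper is concerned with
the following case of a conjecture of Shokurov \cite{Sh}.

\begin{Conjecture}
Given $n$, $q$ and a real number $a$, there is $\delta>0$ such that no minimal
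log discrepancy of an $n$-dimensional pair with coefficients in $\Phi_q$ lies in
$(a-\delta,a)$.
\end{Conjecture}

After Landi's proof of lower semicontinuity \cite{La}, this ascending chain
condition is the missing part of Shokurov's approach to termination of flips.
Borisov \cite{Bo} proved it for toric singularities, and Ambro \cite{A1} for toric
pairs. Their proofs use compactness and give no value of $\delta$. My purpose is
to find this value.

Let $a>0$ belong to $\frac1q\Z$. Write $a=k+\frac pq$ with integers $k\ge0$ and
$1\le p\le q$, and put
$$u_1=\frac{q(q+1)}p,\qquad u_{j+1}=u_j(u_j+1),\qquad
\delta_n(a)=\begin{cases}1/u_{n-k}&\text{if }n>k,\\ a-n&\text{if }n\le k.\end{cases}$$
For $a=\frac1q$ the numbers $u_j$ will be called $w_j$. They satisfy
$w_j<(q+1)^{2^j}$, and for $q=1$ they are $2,6,42,1806,\dots$

\medskip
{\bf Main Result. If a minimal log discrepancy of an $n$-dimensional toric pair
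with coefficients in $\Phi_q$ is less than $a$, then it is at most
$a-\delta_n(a)$. This is best possible whenever $p$ divides $q+1$.}
(Theorem 2.1)
\medskip

The method also works when the boundary has a non-invariant part which is
non-degenerate and has denominator $q$ (Theorem 2.2). In that case the minimal log
discrepancy is computed by a divisor whose log discrepancy over the toric pair is
at most $(w_n-q)/q^2$. This bound does not depend on the singularity, and it is
optimal for all $n\ge2$ and all $q$. Bounds of this kind were conjectured by
Musta\c t\u a and Nakamura \cite{MN} on a fixed germ, and by Han and Luo \cite{HL}
on varying germs. Non-effective bounds for monomial ideals on affine space are in
\cite{MN}, and B.~Chen \cite{Ch} found the optimal bound on smooth surfaces. From
this bound I get an explicit $\delta$ for every real $a$. It applies in particular
to non-degenerate hyperquotient singularities (Corollary 2.1).

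\begin{Remark}
I have not been able to prove the conjecture for arbitrary singularities. All the
results below concern pairs whose minimal log discrepancy can be computed by toric
valuations.
\end{Remark}

In the converse direction, every fraction in $(0,1]$ with denominator $q$ is the
minimal log discrepancy of a cyclic quotient singularity of dimension
$\log_2\log_2q+O(1)$. By the Main Result, this dimension cannot be lowered
(Theorem 2.3).

Several ideas are borrowed. Comparing a minimizing lattice point with its
multiples is Borisov's method. Using Minkowski's theorem to find a good multiple
goes back to Hensley \cite{He}. The product-sum inequalities of Lemma 2.1 are a
variant of those that Averkov \cite{Av} proved for simplices with one interior
lattice point. See \cite{AKN} and \cite{A2} for their use on toric Fano varieties.
The passage from such inequalities to Sylvester's sequence is due to Soundararajan
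\cite{So}. For a smooth variety with standard coefficients, the sharp cases of the
Main Result reduce to known facts on Egyptian fractions, see Nathanson \cite{Na}.

\section{Proofs}

Let me fix the toric notation. Let $N$ be a lattice of rank $n$ and
$\sigma\subset N_{\mathbb R}$ a strictly convex rational cone of dimension $n$.
Let $X$ be the corresponding affine variety and $x$ its fixed point. The generic
points of the other orbits are covered by cones of smaller dimension.

Let $B$ be an invariant boundary with coefficients $1-r_i/m_i\in\Phi_q$, such that
$K_X+B$ is $\Q$-Cartier. Denote by $e_i$ the primitive vector of the $i$-th ray
multiplied by $m_i$. Log discrepancies of toric valuations are the values of a
rational linear function $A$ with $A(e_i)=r_i$. The number $\mld_x(X,B)$ is the
minimum of $A$ on the lattice points of the interior $\sigma^\circ$, see \cite{A1}.

By Carath\'eodory's theorem, any $v\in\sigma^\circ$ is a positive combination of
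linearly independent vectors $e_i$. No facet contains all of them, so all their
positive combinations lie in $\sigma^\circ$. I will write
\begin{equation}
v=\alpha_1e_1+\dots+\alpha_se_s+v_0,\qquad y_i=r_i\alpha_i,\qquad
y_1\ge\dots\ge y_s>0, \label{v}
\end{equation}
where $s\le n$ and $v_0$ collects the terms with $r_i=0$. Thus $A(v)=\sum y_i$ and
$y_i\le\alpha_i$.

For $a=k+\frac pq$ as above, define
$$z_1=\dots=z_k=1,\qquad z_{k+1}=\frac p{q+1},\qquad z_{k+j+1}=\frac1{u_j+1}
\quad(j\ge1).$$
Induction on $j$ gives
\begin{equation}
a-z_1-\dots-z_j=\delta_j(a)\ \text{ for all }j,\qquad
\delta_j(a)=\frac{z_1\cdots z_j}q\ \text{ for }j>k. \label{z}
\end{equation}
In particular $\delta_j(a)$ decreases with $j$. Both sharp results of the paper
come from the next lemma.

\begin{Lemma}
Let $\alpha_1,\dots,\alpha_s\in(0,1]$ and $r_1,\dots,r_s\in(0,1]\cap\frac1q\Z$.
Suppose that
$$a-\delta_s(a)<\sum r_i\alpha_i<a.$$
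Then there are integers $m\ge1$ and $k_1,\dots,k_s$ such that
$$0\le k_i<(m+1)\alpha_i,\qquad \sum r_ik_i=ma.$$
\end{Lemma}

{\bf Proof.} Assume that there are no such integers. Order the numbers
$y_i=r_i\alpha_i$ decreasingly. I claim that
\begin{equation}
a-y_1-\dots-y_j\ge\frac{y_1\cdots y_j}q\qquad(1\le j\le s). \label{ps}
\end{equation}
Consider the following $j+1$ linear forms in $m,k_1,\dots,k_j$:
$$h_i=m\alpha_i-k_i,\qquad \ell=q\Big(ma-\sum_{i\le j}r_ik_i\Big).$$
Their determinant is $\pm q(a-y_1-\dots-y_j)\ne0$. If (\ref{ps}) fails, the body
$|h_i|<\alpha_i$, $|\ell|<1$ has volume greater than $2^{j+1}$. By Minkowski's
theorem it contains a nonzero integral point. There $\ell=0$, since $\ell$ has
integral coefficients. Also $m\ne0$, since $\alpha_i\le1$. After a change of sign
$m\ge1$, and then $0\le(m-1)\alpha_i<k_i<(m+1)\alpha_i$. Putting $k_i=0$ for $i>j$
gives a contradiction.

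Now I deduce from (\ref{ps}), by induction on $j$, that
$$y_1+\dots+y_j\le z_1+\dots+z_j.$$
For $j=s$ this contradicts the hypothesis. For $j\le k$ it is clear, so let $j>k$.
If $y_1\cdots y_j\ge z_1\cdots z_j$, it follows from (\ref{z}) and (\ref{ps}).

Otherwise take the largest $t\le j$ with $y_t\cdots y_j<z_t\cdots z_j$. Then
$y_t\cdots y_i<z_t\cdots z_i$ for every $i$ between $t$ and $j$. So the partial
sums of $\log(z_i/y_i)$ starting at $i=t$ are positive. Since the $y_i$ decrease,
summation by parts gives
$$\sum_{i=t}^j(z_i-y_i)\ge\sum_{i=t}^jy_i\log\frac{z_i}{y_i}>0.$$
It remains to add the inequality for $t-1$. The lemma is proved.

\begin{Theorem}
Let $a\in\frac1q\Z$ be positive. If $\mld_x(X,B)<a$, then
$$\mld_x(X,B)\le a-\delta_n(a).$$
If $p$ divides $q+1$, equality holds for some pair with standard coefficients.
\end{Theorem}

{\bf Proof.} Let $v\in N\cap\sigma^\circ$ minimize $A$, put $b=A(v)$, and write $v$
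as in (\ref{v}). We have $\alpha_i\le1$, because otherwise $v-e_i$ would be a
better point. Suppose that $a-\delta_n(a)<b<a$. As $\delta_s(a)\ge\delta_n(a)$,
Lemma 2.1 applies. The lattice point $v'=(m+1)v-\sum k_ie_i$ lies in
$\sigma^\circ$, and
$$A(v')=b-m(a-b)<b.$$
This is impossible.

If $p$ divides $q+1$, all the numbers $1/z_i$ are integers. Give the $i$-th
coordinate hyperplane of $\C^n$ the coefficient $1-z_i$. The minimal log
discrepancy at the origin is then $z_1+\dots+z_n=a-\delta_n(a)$.

\begin{Remark}
Forbidding the boundary costs at most two dimensions. Let $p$ divide $q+1$, and
let $R$ be a large common multiple of $1/z_1,\dots,1/z_{n-2}$. Adjoin the point
$(z_1,\dots,z_{n-2},\frac1R,\frac1R)$ to $\Z^n$. This gives a cyclic quotient
without reflections whose minimal log discrepancy at the origin is
$a-\delta_{n-2}(a)+\frac2R$.
\end{Remark}

Now let me add to $B$ a divisor which need not be invariant.

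\begin{Definition}
Let $D$ be an effective $\Q$-Cartier divisor on $X$ such that $qD$ is integral and
the coefficients of $B+D$ are at most $1$. The pair $(X,B+D)$ is
{\em non-degenerate} if, over a neighborhood of $x$, it has a toric log resolution
on which the preimage of $x$ is a divisor.
\end{Definition}

Examples are given by functions that are non-degenerate with respect to their
Newton polyhedra. By taking general members one also covers monomial ideals with
exponents in $\frac1q\Z$.

Write $qD=\dv f+G$, where $f$ is a Laurent polynomial and $G$ is an integral
invariant $\Q$-Cartier divisor. The order of $qD$ along the toric valuation $u$ is
$$g(u)=\min_{\chi\in\operatorname{Supp}f}\langle\chi,u\rangle+\gamma(u).$$
Here $\gamma$ is the rational linear function of $G$, and $\gamma(e_i)\in\Z$. Two
properties of $g$ will be used.

\begin{enumerate}
\item[(i)] It is concave, homogeneous and nonnegative on $\sigma$. Hence
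$g(\lambda u+w)\ge\lambda g(u)$ for $u,w\in\sigma$ and $\lambda\ge0$.
\item[(ii)] On $N$ it is congruent to $\gamma$ modulo $\Z$.
\end{enumerate}

Log discrepancies of toric valuations over $(X,B+D)$ are given by $F=A-g/q$. If the
pair is log canonical at $x$, the toric log resolution shows that $\mld_x(X,B+D)$
is the minimum of $F$ on $N\cap\sigma^\circ$. If it is not, then $F$ takes a
negative value on $\sigma$, and so also on $N\cap\sigma^\circ$.

Put $U=w_n/q$, which is an integer. For an irrational number $a$ define integers
$T_j,M_j,D_j$ as follows. Start with $T_0=1$ and put $M_j=(4UT_j)^{n+1}$. Let $D_j$
be the least integer such that $D_j\ge M_j$ and
$$\operatorname{dist}\big(ma,\tfrac1q\Z\big)\ge\frac1{D_j}\qquad(1\le m\le M_j).$$
Then put $T_{j+1}=(4(n+1)D_j)^{n+3}$.

\begin{Theorem}
Let $(X,B+D)$ be non-degenerate, and let $b=\mld_x(X,B+D)$.

$1)$ The number $b$ is computed by a toric divisor $E$ with
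$$a(E;X,B)\le\frac{w_n-q}{q^2}.$$

$2)$ For all $n\ge2$ and all $q$ this bound is optimal, even if $X$ is smooth,
$B=0$, and non-toric divisors are allowed.

$3)$ If $a\in\frac1q\Z$ and $0\le b<a$, then $a-b\ge\big(4(n+1)w_n\big)^{-2^n}$.

$4)$ If $a$ is irrational and $0\le b<a$, then $a-b\ge1/T_{n+1}$.
\end{Theorem}

{\bf Proof.} Call a point of $N\cap\sigma^\circ$ {\em good} if $F=b$ there, or, when
the pair is not log canonical, if $F<0$ there. Consider the good points with the
least value of $A$. Among them let $v$ be the lexicographically first with respect
to $n$ independent integral linear functions that are nonnegative on $\sigma$.
Then $v$ is not the midpoint of two other good points with the same value of $A$.
Write $v$ as in (\ref{v}) and put $e=A(v)$.

\medskip
{\bf Statement 1).} The primitive vector on the ray of $v$ is also good, so it is
enough to show that $qe+1\le U$. Suppose not, and put $\beta_i=\alpha_i/(qe+1)$.
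Then $\beta_i<1$, because $\alpha_i\le qy_i\le qe$. Moreover
$$\frac1q>\sum r_i\beta_i=\frac1q-\frac1{q(qe+1)}>\frac1q-\frac1{w_n}.$$
Lemma 2.1 with $a=\frac1q$ gives integers $m\ge1$ and $k_i$ such that
$0\le k_i<(m+1)\beta_i$ and $\sum r_ik_i=m/q$. It follows that
$m/q<(m+1)e/(qe+1)$, that is, $m<qe$. Therefore
$$\mu:=\max_i\frac{k_i}{\alpha_i}<\frac{m+1}{qe+1}<1.$$
The lattice point $v'=v-\sum k_ie_i$ equals $(1-\mu)v+w$, where $w\in\sigma$ and
$A(w)=\mu e-m/q$. In particular it lies in $\sigma^\circ$.

In the log canonical case put $c=b$. Otherwise let $c$ be the largest negative
number congruent to $F(v)$ modulo $\frac1q$. In both cases $F(v)\le c$ and
$c\ge-\frac1q$. By (i),
$$F(v')\le(1-\mu)c+\mu e-\frac mq\le c+\mu\Big(e+\frac1q\Big)-\frac mq<c+\frac1q.$$
By (ii), $F(v')\equiv c$ modulo $\frac1q$. Hence $F(v')\le c$ and $v'$ is good. But
$A(v')<A(v)$, against the choice of $v$.

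\medskip
{\bf Statement 2).} On $\C^n$ take $D=\frac1q\dv f$, where
$$f=x_1^{q+1}+x_2^{w_1+1}+\dots+x_n^{w_{n-1}+1}.$$
The log canonical threshold of $f$ is the sum of the inverses of the exponents,
which is $\frac1q-\frac1{w_n}$. So the pair is not log canonical. Let $E$ be any
divisor with negative log discrepancy, and let $d=a(E;\C^n,0)$. Then
$\ord_Ef\ge qd+1$, and consequently
$$\frac1q-\frac1{w_n}\le\frac d{qd+1}=\frac1q-\frac1{q(qd+1)}.$$
This says that $d\ge(w_n-q)/q^2$.

\medskip
In the last two statements $b\ge0$, so that $g(v)\le qe<U$ by statement 1). Fix $j$
with $0\le j\le s$ and put $\epsilon_j=y_{j+1}+\dots+y_s$. To an integral vector
$(m,k_1,\dots,k_j,l)$ attach the numbers
$$h_i=m\alpha_i-k_i,\qquad \eta=mg(v)-l,$$
\begin{equation}
\theta=mb-\sum_{i\le j}r_ik_i+\frac lq
=\sum_{i\le j}r_ih_i-\frac\eta q+m\epsilon_j. \label{th}
\end{equation}

{\bf Fact.} {\em Suppose that $m\ge0$, $|h_i|<\alpha_i/(2U)$ for $i\le j$, and
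$|\eta|<\frac12$. Then $v'=(m+1)v-\sum_{i\le j}k_ie_i$ lies in $\sigma^\circ$ and
$F(v')\le b+\theta$. In particular $\theta\ge0$.}

Indeed, $v'-(1-\frac1{2U})v\in\sigma$. By (i) we get
$g(v')>g(v)-\frac12>g(v)+\eta-1$. By (ii) we have $g(v')\equiv g(v)+\eta$ modulo
$\Z$. So $g(v')\ge g(v)+\eta=(m+1)g(v)-l$, which is the required inequality.

\medskip
{\bf Statement 3).} Put $\delta=a-b$ and $P_j=\prod_{i\le j}\frac{y_i}{2U}$, with
$P_0=1$. I claim that
\begin{equation}
\delta+\epsilon_j\ge\frac{P_j}{2q}\qquad(0\le j\le s). \label{ps2}
\end{equation}
The forms $h_1,\dots,h_j$, $\eta$ and $\ell=qma-q\sum_{i\le j}r_ik_i+l$ have
determinant $\pm q(\delta+\epsilon_j)$. If (\ref{ps2}) fails, Minkowski's theorem
gives a nonzero integral vector which satisfies the hypotheses of the Fact and has
$|\ell|<1$. Then $\ell=0$, so $\theta=-m\delta$, and the Fact forces $m=0$. Hence
$l=0$, $\sum r_ik_i=0$ and $\sum k_ie_i\ne0$. Apply the Fact to this vector and to
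its negative. We find that both points $v\pm\sum k_ie_i$ are good and have the same
value of $A$ as $v$. This contradiction proves (\ref{ps2}).

Let $j$ be the least index with $\delta\ge P_j/(2q(n+1))$. It exists because
$\epsilon_s=0$. For $i<j$, inequality (\ref{ps2}) gives
$y_{i+1}\ge P_i/(2q(n+1))$. Thus $P_{i+1}\ge P_i^2/C$, where $C=4(n+1)w_n$. It
follows that $P_j\ge C^{1-2^j}$, and so $\delta\ge P_j/C\ge C^{-2^n}$.

\medskip
{\bf Statement 4).} Suppose that $\delta=a-b<1/T_{n+1}$. Then
$\delta<1/(2D_jM_j)$ for all $j\le n$. I will show that if $0\le j\le s$ and
$y_1,\dots,y_j\ge1/T_j$, then $j<s$ and $y_{j+1}\ge1/T_{j+1}$. Starting from $j=0$
this leads to a contradiction.

Apply Dirichlet's approximation theorem to $\alpha_1,\dots,\alpha_j$ and $g(v)$. It
gives an integral vector with $1\le m\le M_j$ and $|h_i|,|\eta|<1/(4UT_j)$. By the
Fact, $\theta\ge0$. On the other hand $\theta+m\delta\equiv ma$ modulo $\frac1q$. So
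$\theta+m\delta\ge1/D_j$, and $\theta>1/(2D_j)$.

Now put $Q=4(n+1)D_j$ and apply Dirichlet's theorem to
$m\alpha_1,\dots,m\alpha_j$ and $mg(v)$. We obtain a second vector with
$m\le m'\le M_jQ^{n+1}$ and $|h_i'|,|\eta'|<1/Q$. Since $Q\ge4UT_j$, the second
vector minus the first satisfies the hypotheses of the Fact. Hence
$\theta'\ge\theta$, and (\ref{th}) gives
$$\frac1{2D_j}<\theta'<\frac1{4D_j}+M_jQ^{n+1}\epsilon_j.$$
So $\epsilon_j>0$, which means that $j<s$. Moreover
$y_{j+1}\ge\epsilon_j/n\ge Q^{-(n+3)}=1/T_{j+1}$. The theorem is proved.

\begin{Corollary}
Let $G\subset GL_n(\C)$ be a finite group without reflections, and let $x$ be the
image of the origin in $X=\C^n/G$.

$1)$ The inequality of Theorem $2.1$ holds for $\mld_x(X)$.

$2)$ Let $G$ be diagonal. Let $Y\subset X$ be a klt subvariety of codimension $c$
through $x$, defined by functions $f_1,\dots,f_c$ such that $(X,\sum\dv f_i)$ is
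non-degenerate. Then statements $3)$ and $4)$ of Theorem $2.2$ hold for
$b=\mld_x(Y)$. In particular, if $b<1$, then
$$b\le1-\big((n+1)\,2^{2^n+2}\big)^{-2^n}.$$
\end{Corollary}

{\bf Proof.} Write the eigenvalues of an element of $G$ as $e^{2\pi i\alpha_j}$ with
$0<\alpha_j\le1$. By the Reid--Tai formula, $\mld_x(X)$ is the minimum of
$\sum\alpha_j$ over $G$. It is therefore the same for $G$ and for a suitable cyclic
subgroup, which proves 1). In the situation of 2), the inversion of adjunction of
Nakamura and Shibata \cite{NS} states that
$\mld_x(Y)=\mld_x(X,\sum\dv f_i)$. So Theorem 2.2 applies.

\medskip
Finally, here is the construction promised in the introduction.

\begin{Theorem}
Every number $a=k+\frac pq$ with $1\le p\le q$ is the minimal log discrepancy at the
origin of a cyclic quotient singularity, without boundary, of dimension
$$k+4+\lceil\log_2\log_2(3q)\rceil.$$
For $q\ge2$, a toric singularity with minimal log discrepancy $k+1-\frac1q$ has
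dimension greater than $k+\log_2\log_2q$.
\end{Theorem}

{\bf Proof.} Start with $c_0=p$ and $R_0=q$, and put
$$d_i=\lfloor R_{i-1}/c_{i-1}\rfloor+1,\qquad c_i=d_ic_{i-1}-R_{i-1},\qquad
R_i=d_iR_{i-1}.$$
Then $1\le c_i\le c_{i-1}$. The fractions $\rho_i=c_i/R_i$ satisfy
$\rho_i=\rho_{i-1}-1/d_i$, as well as $\rho_1\le\frac12$ and $\rho_i<\rho_{i-1}^2$.
For $t=1+\lceil\log_2\log_2(3q)\rceil$ we get $\rho_t\le1/(3q)$. So the integers
$c=3c_t$ and $R=3R_t$ satisfy $c\ge3$ and $c^2\le R$.

Adjoin to the standard lattice the point
$$\alpha=\Big(1,\dots,1,\frac1{d_1},\dots,\frac1{d_t},
\frac1R,\frac1R,\frac{c-2}R\Big),$$
with $k$ coordinates equal to $1$. The sum of its coordinates is $a$. The
corresponding cyclic group has no reflections, because two coordinates equal $1/R$.

Take any lattice point with positive coordinates. It is congruent to $m\alpha$ for
some $m$ with $1\le m\le R$. Its first $k+t$ coordinates are at least those of
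$\alpha$. If $m(c-2)\le R$, its last three coordinates have sum at least
$mc/R\ge c/R$. Otherwise the first of these three is at least $m/R>1/c\ge c/R$.
Hence the minimal log discrepancy is $a$.

For the second assertion, apply Theorem 2.1 with denominator $1$ to the integer
$k+1$. It gives $n>k$ and $1/q>2^{-2^{n-k}}$.

\section{Some open questions}

The first two questions concern the remaining slack in the estimates.

\medskip
{\bf Question 1.} What is the exact gap below $k+\frac pq$ for toric pairs with
standard coefficients when $p$ does not divide $q+1$? Is it eventually multiplied by
a unit fraction, chosen greedily, each time the dimension goes up by one?

\medskip
{\bf Question 2.} The gap in statement 3) of Theorem 2.2 is of order $q^{-4^n}$,
while the examples of Theorem 2.1 have gap of order $q^{-2^n}$. Which exponent is
the right one for non-degenerate pairs?

\medskip
The last question marks the point at which my attempts on general singularities
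stopped. Every gap above was obtained by passing from $v$ to
$(m+1)v-\sum k_ie_i$. A valuation can be multiplied by an integer on any variety,
but I know no general substitute for the subtraction.

\medskip
{\bf Question 3.} Is there a function $n'=n'(n)$ such that every minimal log
discrepancy of an $n$-dimensional klt singularity is also that of a toric pair of
dimension $n'$ with standard coefficients?

\medskip
This is a weak form of a question in \cite{Bo}. By Theorems 2.1 and 2.2, a positive
answer would give the conjecture of the introduction for klt singularities without
boundary, with gaps that are explicit in terms of $n'$.

I expect the exponent in Question 2 to be of order $2^n$, since the proof pays
twice for what seems to be one Sylvester recursion. I have no good evidence on
either of the other two.

\end{document}
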